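\documentclass[11pt]{article}
\usepackage{fullpage, times, amsmath, amssymb, amsthm}
\newcommand{\defeq}{\stackrel{\Delta}{=}}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\ketbra}[2]{| #1 \rangle\langle #2 |}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\trnorm}[1]{\| #1 \|_{\mathrm{tr}}}
\newcommand{\rcw}{\mathrm{rcw}}
\newcommand{\Qsim}{Q^{\|}}
\newcommand{\Rsimpub}{R^{\|, \mathrm{pub}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\id}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\title{The optimal cost of simulating a public coin\\
by quantum fingerprinting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the overhead of simulating a classical public coin
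simultaneous message protocol by a quantum one with no shared resource.
For an $R$-bit protocol computing a possibly partial boolean function on
$n$-bit inputs, the worst case cost is $\Theta(2^{R/2}\log n)$ qubits
whenever $R$ is at least a constant and at most $\frac18\log n$. Total
functions can require $\Omega(2^{R/2})$ qubits for all $R$ up to
$\log n-3\log\log n$. The lower bounds hold against arbitrary quantum
protocols.
\end{abstract}

\section{Introduction}
In a {\em simultaneous message} protocol for a boolean function $f$, Alice
holds $x\in\{0,1\}^n$ and Bob holds $y\in\{0,1\}^n$. A referee receives one
message from each of them and must announce $f(x,y)$ with probability at
least $3/4$. If $f$ is partial, this is required only where $f$ is defined.
The cost of the protocol is the total length of the two messages.

In the {\em classical public coin} model, everyone sees a random variable
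$l$. The messages are strings $a(x,l)$ and $b(y,l)$, and the answer is the
entry $D_l(a,b)$ of a boolean {\em referee matrix}. The least cost in this
model is $\Rsimpub(f)$. In the {\em quantum} model, there is no shared
randomness or entanglement. The messages are states $\alpha_x$ and
$\beta_y$, which may be mixed. The referee accepts with probability
$p(x,y)\defeq\Tr M(\alpha_x\otimes\beta_y)$, where
$0\preceq M\preceq\id$. The least cost in this model is $\Qsim(f)$.

Write $R$ for $\Rsimpub(f)$. Using the quantum fingerprints of Buhrman,
Cleve, Watrous and de Wolf~\cite{BCWW01}, Yao~\cite{Yao03} proved that
$\Qsim(f)\le 2^{O(R)}\log n$. Golynski and Sen~\cite{GS05}, and independently
Gavinsky, Kempe and de Wolf~\cite{GKW04,GKW06}, reduced the overhead to
$O(2^R)$. Golynski and Sen also defined the {\em row-column width} $\rcw(D)$
of the referee matrices, proved the bound $O(\rcw(D)^4(R+\log n))$, and
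asked whether an exponential overhead can be avoided.

Gavinsky, Kempe, Regev and de Wolf~\cite{GKRW06} showed that it cannot be
avoided for relations: they gave one that costs $O(\log n)$ bits with a
public coin and $\Omega(n^{1/3})$ qubits without. For boolean functions, the
separations that we know of in the literature use more than two players.
Gavinsky, Ito and Wang~\cite{GIW13} treat a partial function with at least
three players. Montealegre, Rapaport and Valenzuela~\cite{MRV26} treat a
total function with a growing number of players.

In this paper, we find the optimal overhead for two players. We first
observe that both bounds of~\cite{GS05} admit a quadratic improvement.

\begin{theorem}\label{thm:upper}
If $f$ has a public coin protocol with referee matrices $D$, then
$\Qsim(f)=O((1+\rcw(D))^2\log n)$. In particular,
$\Qsim(f)=O(2^{\Rsimpub(f)/2}\log n)$.
\end{theorem}

Theorem~\ref{thm:upper} needs no new technique. Although~\cite{GKW06} states
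the simulation bound as $O(2^R\log n)$, the improvement follows by applying
the large margin protocol of that paper to the vectors of~\cite{GS05}. Our
main contribution is to show that no protocol does better. Below, $n$ and $R$
are larger than an absolute constant, and all implied constants are absolute.

\begin{theorem}\label{thm:partial}
For every $R\le\frac18\log n$, there is a partial function $f$ on $n$-bit
inputs with $\Rsimpub(f)\le R$ and $\Qsim(f)=\Omega(2^{R/2}\log n)$.
\end{theorem}

\begin{theorem}\label{thm:total}
For every $R\le\log n-3\log\log n$, there is a total function $f$ on $n$-bit
inputs with $\Rsimpub(f)\le R$ and $\Qsim(f)=\Omega(2^{R/2})$.
\end{theorem}

Thus Theorem~\ref{thm:upper} is tight up to a constant factor, and in
particular its factor $\log n$ cannot be made additive. Both of its
exponents are optimal even for total functions, which answers the question
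of~\cite{GS05}. The range in Theorem~\ref{thm:total} is nearly the largest
possible. Indeed, $O(n)$ values of the coin suffice~\cite{New91}, so players
who each try $O(\sqrt n)$ random values get
$\Qsim(f)=O(\sqrt n\,(R+\log n))$. Hence for all $R\le(\log n)^{O(1)}$, the
worst case cost for total functions is $\min\{2^{R/2},\sqrt n\}$ up to
polylogarithmic factors. In our classical protocols, the referee does not
need to see the coin.

Logarithms are to base $2$. We write $\norm{\cdot}$ for the $\ell_2$-norm and
the operator norm, $\trnorm{\cdot}$ for the sum of singular values, $H$ for
von Neumann entropy and $I$ for mutual information.

\section{A quadratic improvement of the general simulation}
Factor each referee matrix over the reals as $D_l=E_lF_l$. Let $r_l$ be the
largest norm of a row of $E_l$, and $c_l$ the largest norm of a column of
$F_l$. Then $\rcw(D)$ is the infimum of $(\E_l r_l^2\cdot\E_l c_l^2)^{1/2}$
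over such factorisations. Taking the factor on the side of the shorter
message to be the identity gives $\rcw(D)\le2^{R/4}$ for a protocol of cost
$R$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $w\defeq1+\rcw(D)$. If $w^2\ge n$, the players send their inputs.
Otherwise, as in~\cite{GS05}, take a nearly optimal factorisation and form
the vectors
\[
\sum_l\sqrt{\Pr[l]}\;\ket{l}\otimes E_l^\dagger\ket{a(x,l)},\qquad
\sum_l\sqrt{\Pr[l]}\;\ket{l}\otimes F_l\ket{b(y,l)}.
\]
Rescaling them and padding them in two orthogonal directions gives unit
vectors whose inner product is the classical acceptance probability divided
by $w$. By the Johnson--Lindenstrauss lemma, we can replace these by real
unit vectors $u_x,v_y$ of dimension $O(nw^2)=O(n^2)$, changing each inner
product by at most $1/(8w)$. So $\langle u_x,v_y\rangle$ is at least
$5/(8w)$ on $1$-inputs and at most $3/(8w)$ on $0$-inputs.

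As in~\cite{GKW06}, use the fingerprints $(1,u_x)/\sqrt2$ and
$(1,v_y)/\sqrt2$. The swap test accepts them with probability
$\frac12+\frac18(1+\langle u_x,v_y\rangle)^2$. The gap between the two cases
is at least $1/(16w)$, so $O(w^2)$ copies suffice.
\end{proof}

\section{A matching lower bound}
We now prove Theorem~\ref{thm:partial}. Let $c\defeq\lfloor(R-3)/6\rfloor$ and
$N\defeq\lfloor n/(3c)\rfloor-1$. Let $S\subseteq\F_8^c$ contain one nonzero
vector from each one-dimensional subspace, and put $m\defeq|S|$. Then
$m=\Theta(2^{R/2})$, $m\le n^{1/16}$ and $N=n^{1-o(1)}$.

Alice holds $s\in S$ and $x\in\F_8^N$, and Bob holds
$y_1,\ldots,y_N\in\F_8^c$. Any remaining input bits are ignored. The function
is $1$ if $x_l=s\cdot y_l$ for at least $4N/5$ indices $l$, and $0$ if this
holds for at most $N/5$ indices. With a public random $l$, the players send
$(s,x_l)$ and $y_l$. This costs $6c+3\le R$ bits and has error at most $1/5$.

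Fix a quantum protocol in which each player sends $q$ qubits. We show that
for every $s$, Bob's message has $\Omega(\log n)$ bits of mutual information
with a bundle of copies of Alice's message. We then arrange for the $m$
bundles to be almost independent, so that these amounts add up. We need the
substate theorem of Jain, Radhakrishnan and Sen, which we take
from~\cite[Theorem 1]{JN12} with $\varepsilon=1/100$.

\begin{fact}\label{fact:substate}
For every state $\rho$ on $AB$, there is a state $\rho'$ with
$\trnorm{\rho-\rho'}\le1/5$ and
$\rho'\preceq2^{100I(A:B)+101}\rho_A\otimes\rho_B$.
\end{fact}

The first lemma holds for any function. In it, $X$ stands for the whole of
Alice's input.

\begin{lemma}\label{lem:info}
Let $K\ge1$ be an integer and $(X,Y)$ a random $1$-input. Suppose that for
each fixed $z$ in the support of $X$, the pair $(z,Y)$ is a $0$-input except
with probability at most $2^{-Kq}/10$. Then the state
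$\rho\defeq\E[\alpha_X^{\otimes2K}\otimes\beta_Y]$ on $AB$ satisfies
$I(A:B)\ge\frac1{100}\log K-2$.
\end{lemma}

\begin{proof}
Put $\omega_x\defeq\alpha_x^{\otimes K}$, $\omega\defeq\E\omega_X$ and
$\alpha\defeq\E\alpha_X$. Restrict the first half of $A$ to the support of
$\omega$, and $B$ to the support of $\rho_B$. Let $Z$ be the outcome of the
pretty good measurement
$G_z\defeq\Pr[X=z]\,\omega^{-1/2}\omega_z\omega^{-1/2}$ on the first half
of $A$. Then $Z$ has the same distribution as $X$. Also
$\Pr[Z=z\mid X,Y]\le\Tr G_z$ and $\sum_z\Tr G_z\le2^{Kq}$. Hence $(Z,Y)$ is
a $0$-input except with probability at most $1/10$, and
\begin{equation}\label{eq:gap}
\E p(X,Y)-\E p(Z,Y)\ge2/5.
\end{equation}

For an operator $O$ on one message of Alice, let $g(x)\defeq\Tr\alpha_xO$,
and let $\bar O$ be the average of $O$ over $K$ copies. Define a linear map
into operators on the two halves of $A$ by
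\[
\Phi(O)\defeq\id\otimes\bar O-\sum_zg(z)\,G_z\otimes\id.
\]
We claim that
\begin{equation}\label{eq:var}
\Tr\rho_A\Phi(O)^\dagger\Phi(O)\le
\frac3K\Tr\alpha(O^\dagger O+OO^\dagger).
\end{equation}
First let $O$ be Hermitian, and put
$v\defeq\E\Tr\omega_X(\bar O-g(X))^2\le\frac1K\Tr\alpha O^2$. We use the
known fact that the pretty good measurement at most doubles the mean square
error~\cite{MLW25}. For a direct proof, put $\omega_g\defeq\E g(X)\omega_X$
and expand the squared Frobenius norm of
$\omega^{-1/4}\omega_g\omega^{-1/4}-\omega^{1/4}\bar O\omega^{1/4}$. Since
$\Tr(\omega^{1/2}\bar O)^2\le\Tr\omega\bar O^2$, this gives
\[
\E g(X)g(Z)=\Tr(\omega_g\omega^{-1/2})^2
\ge2\Tr\omega_g\bar O-\Tr\omega\bar O^2=\E g(X)^2-v.
\]
Thus $\E(g(Z)-g(X))^2\le2v$. Given $X=x$, the halves of $A$ are independent,
$\bar O-g(x)$ has mean zero, and
$(\sum_z(g(z)-g(x))G_z)^2\preceq\sum_z(g(z)-g(x))^2G_z$. Therefore
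$\Tr\rho_A\Phi(O)^2\le3v$. For $O=O_1+iO_2$ with $O_1,O_2$ Hermitian,
\eqref{eq:var} now follows from
$\Phi(O)^\dagger\Phi(O)\preceq2\Phi(O_1)^2+2\Phi(O_2)^2$ and
$O^\dagger O+OO^\dagger=2O_1^2+2O_2^2$.

Write $\rho_B=\sum_i\sigma_i\ketbra{i}{i}$ and
$M=\sum_{i,j}M_{ij}\otimes\ketbra{i}{j}$. Define
\[
W\defeq\sum_{i,j}\Phi(M_{ij})\otimes\ketbra{i}{j},\qquad
L\defeq\sum_{i,j}\frac{2\sigma_i}{\sigma_i+\sigma_j}\,
\Phi(M_{ij})\otimes\ketbra{i}{j}.
\]
The operator $W$ is the difference of the accepting operators of two tests.
One runs the referee on a random copy from the second half of $A$, and the
other runs it on a fresh copy of $\alpha_Z$. So $\norm{W}\le1$, and
$\Tr\rho W\ge2/5$ by \eqref{eq:gap}. Moreover, $W=(L+L^\dagger)/2$. By
\eqref{eq:var},
\begin{align*}
\Tr(\rho_A\otimes\rho_B)L^\dagger L
&=\sum_{i,j}\frac{4\sigma_i^2\sigma_j}{(\sigma_i+\sigma_j)^2}
\Tr\rho_A\Phi(M_{ij})^\dagger\Phi(M_{ij})\\
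&\le\frac{12}K\sum_{i,j}\Tr\alpha\,
(\sigma_jM_{ij}^\dagger M_{ij}+\sigma_iM_{ij}M_{ij}^\dagger)
\le\frac{24}K.
\end{align*}
Here we bounded the fraction by $4\min\{\sigma_i,\sigma_j\}$, and used that
$\sum_iM_{ij}^\dagger M_{ij}$ and $\sum_jM_{ij}M_{ij}^\dagger$ are diagonal
blocks of $M^2\preceq\id$. The state $\rho'$ of Fact~\ref{fact:substate} has
$\Tr\rho'W\ge1/5$. Hence
\[
\frac1{25}\le|\Tr\rho'L|^2\le\Tr\rho'L^\dagger L
\le2^{100I(A:B)+101}\cdot\frac{24}K,
\]
and the lemma follows.
\end{proof}

The second lemma is a hybrid argument. As in~\cite{GIW13}, the gain comes
from a product of three small trace distances. Here the lower order terms
vanish because the strings $(s\cdot y_l)_l$ are pairwise independent.

\begin{lemma}\label{lem:indep}
For $s\in S$ and $x\in\F_8^N$, let $\tau_s(x)$ be a state on $r\ge1$ qubits.
There are jointly distributed $Y$ and $(X_s)_{s\in S}$, each of them uniform,
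such that every $((s,X_s),Y)$ is a $1$-input and
\[
\Big\|\E\bigotimes_s\tau_s(X_s)-\bigotimes_s\E\tau_s(X_s)\Big\|_{\mathrm{tr}}
\le m^3(10mr)^{3/2}N^{-1/2}.
\]
\end{lemma}

\begin{proof}
For uniform $X_s$, let $\tau_{s,l}$ be the expectation of $\tau_s(X_s)$ given
the first $l$ symbols of $X_s$. Put
$\Delta_{s,l}\defeq\tau_{s,l}-\tau_{s,l-1}$ and
$e_{s,l}\defeq(\E\trnorm{\Delta_{s,l}}^2)^{1/2}$. The expected relative
entropies of $\tau_{s,l}$ with respect to $\tau_{s,l-1}$ sum to the Holevo
information of $\tau_s$, which is at most $r$. By Pinsker's inequality,
$\sum_le_{s,l}^2\le2r$. Call $l$ {\em heavy} if $\sum_se_{s,l}^2>10mr/N$, and
{\em light} otherwise. At most $N/5$ indices are heavy.

Choose $Y$ uniformly. For light $l$, set $X_{s,l}\defeq s\cdot Y_l$. For
heavy $l$, choose all the $X_{s,l}$ uniformly and independently. This gives
$1$-inputs, and different indices $l$ are independent. Any two elements of
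$S$ are linearly independent, so the strings $X_s$ are uniform and pairwise
independent.

Let $\rho_l\defeq\E\bigotimes_s\tau_{s,l}$. We have to bound
$\trnorm{\rho_N-\rho_0}$. For heavy $l$, we have $\rho_l=\rho_{l-1}$. For
light $l$, expand $\bigotimes_s(\tau_{s,l-1}+\Delta_{s,l})$. Given all
symbols with index less than $l$, each term with one or two factors $\Delta$
has expectation zero. Order $S$, and group the terms with at least three such
factors by the first three positions $s<s'<s''$ at which they occur. Each
group sums to a tensor product of $\Delta_{s,l}$, $\Delta_{s',l}$,
$\Delta_{s'',l}$ and density matrices. By Cauchy--Schwarz and the
independence of $X_s$ and $X_{s'}$, its expected trace norm is at most
$e_{s,l}e_{s',l}e_{s'',l}\le(10mr/N)^{3/2}$. Summing over the groups and over
$l$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
We may assume that $1\le q\le m\log n$. Let $K\defeq\lceil n^{1/100}\rceil$.
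Apply Lemma~\ref{lem:indep} with $\tau_s(x)=\alpha_{s,x}^{\otimes2K}$ and
$r=2Kq$. Let $A_s$ hold $\tau_s(X_s)$, let $B$ hold $\beta_Y$, and write
$A_S$ for all the $A_s$ together. States on $d$ qubits at distance $\zeta$ in
trace norm have entropies within $\zeta d+1$, by Fannes' inequality. So
\[
\sum_sH(A_s)-H(A_S)\le m^3(10mr)^{5/2}N^{-1/2}+1
\le m\cdot n^{\frac7{16}+\frac1{40}-\frac12+o(1)}+1\le2m.
\]
Strong subadditivity gives $H(A_S|B)\le\sum_sH(A_s|B)$, and therefore
\[
\sum_sI(A_s:B)\le I(A_S:B)+2m\le2q+2m.
\]
For fixed $s$ and $z$, the events $z_l=s\cdot Y_l$ are independent and have
probability $1/8$. So $((s,z),Y)$ is a $0$-input except with probability
$2^{-\Omega(N)}$. As $Kq=o(N)$, Lemma~\ref{lem:info} applies to every $s$.
We get $2q\ge m(\frac1{100}\log K-4)=\Omega(2^{R/2}\log n)$.
\end{proof}

\section{Optimality of the exponent for total functions}
The proof above uses the promise, since it corrupts the heavy indices. For
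Theorem~\ref{thm:total}, we instead take inner products of functions on an
algebraic curve. This is a function field analogue of the integer inner
product of Chattopadhyay, Lovett and Vinyals~\cite{CLV19}. Goh and
Hatami~\cite{GH26} used a number field analogue to get a protocol of constant
cost.

\begin{fact}[\cite{GaSt96}]\label{fact:tower}
For every prime power $\ell$ and every $i\ge1$, there is a smooth projective
geometrically irreducible curve over $\F_{\ell^2}$ with genus at most
$\ell^i$ and at least $(\ell-1)\ell^i$ rational points.
\end{fact}

In this section, let $\F\defeq\F_{2^{12}}$, $c\defeq\lfloor R/24\rfloor-1$
and $m\defeq|\F|^c=\Theta(2^{R/2})$. Let $t$ be the largest number of the
form $4\cdot64^i$ with $12(2c+3)(t+1)\le n$. Fact~\ref{fact:tower} gives a
curve over $\F$ of genus $g\le t/4$ with at least $15t$ rational points. Fix
a line bundle $\cL$ of degree $t$ on it, with a trivialisation at each place.
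Let $V_j\defeq H^0(\cL^j)$ for $j=1,2,3$. By Riemann--Roch,
$\dim V_j=jt-g+1$.

Alice holds $a=(x,u)\in V_1^c\times V_3$ and Bob holds
$b=(y,v)\in V_2^c\times V_3$. Each input is a string of at most $n$ bits,
which we pad with ignored bits. Writing $x\cdot y\defeq\sum_ix_iy_i$, define
\[
f(a,b)=1\iff x\cdot y=u+v.
\]
With a public coin, the players send the values of their sections at a random
rational point, and the referee checks the equation there. This costs
$24(c+1)\le R$ bits. A nonzero element of $V_3$ has at most $3t$ zeros, so
the error is at most $1/5$.

Put $\epsilon\defeq10^{-5}$ and $k\defeq\lfloor\epsilon m\rfloor$. We will
show that $k$ qubits per player do not suffice. Since $t=\Omega(n/\log n)$
and $m^2\le n/\log^3n$, we have
\begin{equation}\label{eq:range}
k^2\log n=o(t).
\end{equation}

\paragraph{The degree of a functional.}
Let $Z=\sum_Pn_PP$ be an effective divisor. Restriction to $Z$ maps $V_j$ to
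$\cO_Z\defeq\prod_P\cO_P/\fm_P^{n_P}$, a space of dimension $\deg Z$. By
Riemann--Roch, this map is onto when $\deg Z\le t/2$. A linear functional
$\xi$ on a product of spaces $V_j$ {\em factors through} $Z$ if it depends
only on the restrictions of its arguments to $Z$. Let $\deg\xi$ be the least
degree of such a $Z$, and put $|\xi|\defeq\min\{\deg\xi,k\}$. If $\xi$ factors
through two divisors of degree at most $t/4$, then surjectivity for their
maximum shows that it factors through their minimum. So if $\deg\xi\le t/4$,
there is a unique smallest such divisor, the {\em conductor} of $\xi$.

Let $\Lambda$ be the number of pairs $(Z,z)$ with $\deg Z\le k$ and
$z\in\cO_Z^{c+1}$. The Weil bound gives at most $(t|\F|)^j$ places of degree
$j$, and hence at most $(2t|\F|)^j$ effective divisors of degree $j$. Thus
$\log\Lambda=O(k\log n)$. There are at most $\Lambda$ functionals of degree
at most $k$ on $V_2^c$.

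For a functional $\xi(y,v)=\eta(y)+\theta(v)$ on Bob's inputs and
$x\in V_1^c$, define
\[
\xi_x(y)\defeq\eta(y)+\theta(x\cdot y).
\]
If $\xi$ factors through $Z$, so does $\xi_x$. Hence $|\xi_x|\le|\xi|$. The
next lemma says that the degree rarely drops. Its two cases play the roles of
the major and minor arcs in the circle method, which was applied to the
integer problem in~\cite{GHRS26}.

\begin{lemma}\label{lem:drop}
For every $\xi$, every $j\ge1$ and uniform $x$, we have
$\Pr[\,|\xi|-|\xi_x|=j\,]\le\epsilon^j$.
\end{lemma}

\begin{proof}
Let $h\defeq\deg\xi$. The event requires that $j\le k$ and that $\deg\xi_x$
equal $h'\defeq|\xi|-j<k$.

Suppose first that $h\le t/4$, and let $Z=\sum_Pn_PP$ be the conductor of
$\xi$. If the event occurs, the conductor of $\xi_x$ is $Z-U$ for an
effective divisor $U=\sum_Pr_PP$ of degree $d\defeq h-h'\ge j$. There are at
most $\binom{h'+d}{d}\le(h'+1)^d\le k^d$ choices of $U$. Fix one, and suppose
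that $x$ and $x'$ both give the conductor $Z-U$. Let $r_P>0$, and let
$\eta_P,\theta_P$ be the components of $\eta,\theta$ at $P$. If $\theta_P$
vanished on $\fm_P^{n_P-1}$, then $\eta_P$ would vanish on
$(\fm_P^{n_P-1})^c$, because $\xi_x$ does. Then $\xi$ would factor through
$Z-P$, which is impossible. So $\ker\theta_P$ contains no nonzero ideal of
$\cO_P/\fm_P^{n_P}$. Since $\xi_x-\xi_{x'}$ factors through $Z-U$, this
kernel contains each ideal $(x_i-x_i')\fm_P^{n_P-r_P}$. Hence
$x_i-x_i'\in\fm_P^{r_P}$. Thus $x$ and $x'$ have the same restriction to $U$,
and this choice of $U$ has probability at most $m^{-d}$. The total
probability is at most $(k/m)^d\le\epsilon^j$.

Now suppose that $h>t/4$. Let $r$ be the codimension in $V_1$ of
$V_0\defeq\{s\in V_1:\theta(sV_2)=0\}$. Then $\xi_x$ is uniform on a set of
$m^r$ functionals. If $r\ge t/8$, the event has probability at most
$\Lambda m^{-t/8}\le\epsilon^k$, by \eqref{eq:range}.

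If $r<t/8$, we show that the event is impossible, using Castelnuovo's base
point free pencil trick. Let $Z_0$ be the divisor of common zeros of $V_0$,
and extend scalars to the algebraic closure. Every effective divisor of
degree $r+1$ imposes $r+1$ independent conditions on $V_1$, so
$\deg Z_0\le r$. Choose $s_1,s_2\in V_0$ having no common zero as sections of
$\cL(-Z_0)$. They give an exact sequence
\[
0\longrightarrow\cL(Z_0)\longrightarrow\cL^2\oplus\cL^2
\xrightarrow{(s_1,s_2)}\cL^3(-Z_0)\longrightarrow0.
\]
As $t>2g-2$, we have $H^1(\cL(Z_0))=0$. So
$H^0(\cL^3(-Z_0))=s_1V_2+s_2V_2$, and $\theta$ vanishes on this space. That
is, $\theta$ factors through $Z_0$. If $\xi_x$ factored through a divisor
$Z'$ of degree less than $k$, then $\xi$ would factor through $Z_0+Z'$. This
would give $h\le t/8+k\le t/4$, a contradiction.
\end{proof}

\paragraph{A dimension bound.}
From now on, $(a,b)$ is a uniformly random $1$-input. Then $b$ is uniform,
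and so is the triple $(x,u,y)$, which determines the input. The next lemma
shows that a test which is small given any few values of $b$ can be large
given $b$ only in high dimension. Its proof conjugates by an exponential
weight, in the manner of Combes and Thomas~\cite{CT73}.

\begin{lemma}\label{lem:dim}
Let $\Gamma(a)$ be Hermitian operators on $q$ qubits with
$\norm{\Gamma(a)}\le1$, and put $T(b)\defeq\E[\Gamma(a)\mid b]$. Suppose that
$\norm{\E[\Gamma(a)\mid b|_Z=z]}\le1/20$ for all pairs $(Z,z)$ with
$\deg Z\le k$. Then $T(b)$ has an eigenvalue at least $1/4$ with probability
at most $2^{q+8-2k}$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ and $\mathcal H'$ be the spaces of $\mathbb C^{2^q}$-valued
functions of $b$ and of $(x,u,y)$ respectively, with the $L_2$-norms of the
uniform distributions. Define an isometry $J:\mathcal H\to\mathcal H'$ by
$(J\psi)(x,u,y)\defeq\psi(y,x\cdot y-u)$. Let $T$ and $\Gamma$ act by
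pointwise multiplication. Then $T=J^\dagger\Gamma J$.

Write $\chi_\xi\defeq(-1)^{\mathrm{tr}\,\xi}$, where $\mathrm{tr}$ is the
trace from $\F$ to $\F_2$. For $\xi=(\eta,\theta)$, we have
$J\chi_\xi=\chi_\theta(u)\chi_{\xi_x}(y)$. For each fixed $x$, these are
distinct characters of $(u,y)$. Therefore an operator
$\chi_\xi\mapsto\phi(\xi,x)J\chi_\xi$, acting trivially on $\mathbb C^{2^q}$,
has squared norm $\max_\xi\E_x|\phi(\xi,x)|^2$. Call such an operator
{\em small} if $|\phi(\xi,x)|\le2^{|\xi|-|\xi_x|}-1$ everywhere. By
Lemma~\ref{lem:drop}, a small operator has norm at most
$(\sum_{j\ge1}(4\epsilon)^j)^{1/2}\le0.01$.

Let $w$ be the operator on $\mathcal H$ that multiplies the Fourier
coefficient at $\xi$ by $2^{-|\xi|}$. Let $w'$ act in the same way on
$\mathcal H'$, in the variable $y$ alone. Then $w'$ commutes with $\Gamma$,
and so
\[
wTw^{-1}=(w'^{-1}Jw)^\dagger\,\Gamma\,(w'Jw^{-1}).
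\]
Both $w'^{-1}Jw-J$ and $w'Jw^{-1}-J$ are small. Hence
\begin{equation}\label{eq:conj}
\norm{wTw^{-1}-T}\le0.03.
\end{equation}

For $\deg Z\le k$, let $\Pi_Z$ project $\mathcal H$ onto the characters with
conductor $Z$, and let $\Pi'_Z$ do the same on $\mathcal H'$ in the variable
$y$. Put $\Pi\defeq\sum_Z\Pi_Z$, $J_Z\defeq\Pi'_ZJ\Pi_Z$ and
$J_*\defeq\sum_ZJ_Z$. The operators $J_Z$ and $J_*$ have norm at most $1$,
and $J\Pi_Z-J_Z$ and $J\Pi-J_*$ are small. The $\Pi'_Z$ are mutually
orthogonal and commute with $\Gamma$. So $J_*^\dagger\Gamma J_*$ is block
diagonal with blocks $J_Z^\dagger\Gamma J_Z$, and
\begin{equation}\label{eq:low}
\norm{\Pi T\Pi}\le0.02+\max_Z\norm{J_Z^\dagger\Gamma J_Z}
\le0.04+\max_Z\norm{\Pi_ZT\Pi_Z}\le0.09.
\end{equation}
The last step uses the hypothesis, since functions in the range of $\Pi_Z$
depend only on $b|_Z$.

On the range of $\id-\Pi$, the operator $w$ equals $2^{-k}$. By
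\eqref{eq:conj} and \eqref{eq:low}, every $\psi\in\mathcal H$ satisfies
\begin{equation}\label{eq:contract}
\norm{wT\psi}\le\norm{\Pi Tw\psi}+0.03\norm{w\psi}+2^{-k}\norm{\psi}
\le\tfrac18\norm{w\psi}+2^{1-k}\norm{\psi}.
\end{equation}
Let $G(b)$ project onto the eigenvectors of $T(b)$ with eigenvalue at least
$1/4$. Each unit vector in the range of the multiplication operator $G$ has
the form $T\psi$, with $\psi=G\psi$ and $\norm{\psi}\le4$. So
\eqref{eq:contract} gives $\norm{wG}\le\frac12\norm{wG}+2^{3-k}$, that is,
$\norm{Gw}=\norm{wG}\le2^{4-k}$. Let $e_1,\ldots,e_{2^q}$ be an orthonormal
basis of the constant functions. These are fixed by $w$, and hence
\[
\Pr[G(b)\ne0]\le\E\Tr G(b)=\sum_i\norm{Gwe_i}^2\le2^{q+8-2k}.\qedhere
\]
\end{proof}

\paragraph{Removing the classical part of Alice's message.}
It remains to obtain such a $\Gamma$ from a protocol. We use Aaronson's idea
of describing a state by the measurements on which a guess
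fails~\cite{Aar05}, which was brought to this model in~\cite{GRW08}. We take
its multiplicative weights form~\cite{ACHKN18} and add a minimax step.

\begin{lemma}\label{lem:compress}
Let $\alpha_a$ be states on $q$ qubits, and let $\mu_1,\ldots,\mu_\Lambda$ be
distributions on Alice's inputs. There is a random map $\pi$ from Alice's
inputs to themselves, whose image always has at most $(2\Lambda+1)^{6400q}$
elements, such that
$\trnorm{\E_\pi\E_{a\sim\mu_i}[\alpha_a-\alpha_{\pi(a)}]}\le1/20$ for all $i$.
\end{lemma}

\begin{proof}
Let $\delta\defeq1/40$, and fix Hermitian $O_1,\ldots,O_\Lambda$ of norm at
most $1$. Given $a$, maintain a guess $\omega=e^C/\Tr e^C$, starting from
$C=0$. While there are $i$ and a sign with
$\pm\Tr O_i(\alpha_a-\omega)>\delta$, record them and add $\pm\delta O_i/2$
to $C$. By the Golden--Thompson inequality, this raises $\ln\Tr e^C$ by at
most $\pm\frac\delta2\Tr O_i\omega+\delta^2/4$. So the relative entropy of
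$\alpha_a$ with respect to $\omega$ falls by at least $\delta^2/4$ nats. It
is at most $q$ initially, so there are at most $6400q$ steps. Map each $a$ to
a fixed input having the same record. This map $\pi$ has an image of the
required size, and $|\Tr O_i(\alpha_a-\alpha_{\pi(a)})|\le2\delta$ for all
$a$ and $i$.

Now consider the game in which one player picks a map $\pi$ with an image of
this size, the other picks Hermitian $O'_i$ with $\sum_i\norm{O'_i}\le1$, and
the payoff is $\sum_i\E_{a\sim\mu_i}\Tr O'_i(\alpha_a-\alpha_{\pi(a)})$. The
payoff is linear on the second player's compact convex set of strategies.
Each such strategy has a response with payoff at most $1/20$, by the previous
paragraph. By the minimax theorem, one distribution on maps achieves this
against all of them. The lemma follows from the duality between the operator
norm and the trace norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
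Suppose $f$ has a protocol with $q\le k$ qubits per player. Apply
Lemma~\ref{lem:compress} to the $\Lambda$ distributions of $a$ conditioned on
$b|_Z=z$, where $\deg Z\le k$. Define an operator on Bob's message by
\[
\Gamma(a)\defeq\E_\pi\Tr_A\big[M\,((\alpha_a-\alpha_{\pi(a)})\otimes\id)\big].
\]
It is a difference of two operators between $0$ and $\id$. Since
$\norm{\Tr_A[M(\Delta\otimes\id)]}\le\trnorm{\Delta}$ for Hermitian $\Delta$,
it satisfies the hypotheses of Lemma~\ref{lem:dim}.

For each fixed $a'$, we have $\Pr[f(a',b)=1]=1/|V_3|\le2^{-t}$. A union bound
over the image of $\pi$, together with \eqref{eq:range}, gives
$\Pr[f(\pi(a),b)=1]\le2^{O(k^2\log n)-t}\le1/10$. Therefore
\[
\E\Tr\beta_bT(b)=\E p(a,b)-\E p(\pi(a),b)\ge2/5.
\]
As $\norm{T(b)}\le1$, it follows that $T(b)$ has an eigenvalue at least $1/4$
with probability at least $1/5$. Lemma~\ref{lem:dim} bounds this probability
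by $2^{8-k}$, which is a contradiction for $k\ge11$. Thus
$\Qsim(f)>k=\Omega(2^{R/2})$.
\end{proof}

\section{Open problem}
For total functions, our upper and lower bounds differ by a factor of
$\log n$. We do not know whether the function in Theorem~\ref{thm:partial}
can be chosen to be total. A natural candidate asks whether $x_l=s\cdot y_l$
for every $l$. Lemma~\ref{lem:info} applies to it, but a substitute for
Lemma~\ref{lem:indep} is needed.

\end{document}
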